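\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thrm}{Theorem}
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thrm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\weak}{\mathrm{weak}}
\newcommand{\strong}{\mathrm{strong}}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal E}
\renewcommand{\O}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title[Universality under a trace constraint]{A short proof of universality at weak and strong non-Hermiticity under a trace constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akemann, Cikovic and Venker showed that the bulk statistics of the elliptic Ginibre ensemble persist when $\Tr JJ^*$ is fixed or quadratically penalized, both at strong and at weak non-Hermiticity. We give a short, self-contained proof of their theorems, with error $\O(1/N)$ in both local limits. The two-constants theorem reduces the constrained ensembles to Gaussian ensembles with real parameters. The Gaussian kernel is a matrix element of the GUE projection between two wave packets. Chebyshev's inequality then gives the Ginibre kernel, and the sine kernel gives the interpolating kernel of Fyodorov, Khoruzhenko and Sommers.
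\end{abstract}

\maketitle

\section{Introduction and Main Results}

The local eigenvalue statistics of a large complex random matrix depend on how far the matrix is from being Hermitian. If its Hermitian and anti-Hermitian parts have comparable size, one expects the Ginibre point process \cite{Ginibre} in the bulk. This is the limit of \emph{strong non-Hermiticity}. If the imaginary parts of the eigenvalues are only as large as their spacing, one expects the process of Fyodorov, Khoruzhenko and Sommers \cite{FKS}, which connects the Ginibre process with the sine process. This is the limit of \emph{weak non-Hermiticity}. Akemann, Cikovic and Venker \cite{ACV} established both limits for two non-Gaussian ensembles whose eigenvalues are not determinantal. The purpose of this article is to prove their theorems by a shorter and more elementary argument.

Both ensembles derive from the elliptic Ginibre ensemble on $\C^{N\times N}$,
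\[
P_{N,\mathrm{ell}}(dJ)\propto\exp\Big[-\frac N{1-\tau^2}\Tr\Big(JJ^*-\frac\tau2(J^2+J^{*2})\Big)\Big]dJ,\qquad \tau\in(-1,1).
\]
For $\gamma\in[0,\infty)$ and $R\in\R$, the \emph{trace-squared ensemble} is
\[
P_{N,\Tr^2}(dJ)\propto\exp\big[-\gamma(\Tr JJ^*-NR)^2\big]P_{N,\mathrm{ell}}(dJ).
\]
For $R>0$, the \emph{elliptic fixed trace ensemble} is
\[
P_{N,\mathrm{FT}}(dJ)\propto\exp\Big[\frac{\tau N}{2(1-\tau^2)}\Tr(J^2+J^{*2})\Big]U_N(dJ),
\]
where $U_N$ is the uniform distribution on the sphere $\Tr JJ^*=NR$. Our $R$ is called $K_p$ in \cite{ACV}. We label the fixed trace ensemble by $\gamma=\infty$ and use the convention $1/\infty=0$.

In either ensemble, the $k$-th correlation function $\rho_N^k$ of the eigenvalues $\zeta_1,\dots,\zeta_N$ is the continuous function on $\C^k$ such that
\begin{equation}\label{corr}
\int f\rho_N^k=\E\,\Phi_f,\qquad \Phi_f(J):=\sum_{j_1,\dots,j_k\text{ distinct}}f(\zeta_{j_1},\dots,\zeta_{j_k}),
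\end{equation}
for all $f\in C_c(\C^k)$. Its existence for large $N$ is part of Lemma \ref{fourier} below. The two limiting kernels are, with $z_j=x_j+iy_j$ and $\alpha>0$,
\begin{align}
K_\strong(z_1,z_2)&:=\frac1\pi\exp\Big[z_1\bar z_2-\frac{|z_1|^2+|z_2|^2}2\Big],\notag\\
K_\weak(z_1,z_2)&:=\frac{\sqrt2}{\sqrt\pi\,\alpha}\,e^{-(y_1^2+y_2^2)/\alpha^2}\,\frac1{2\pi}\int_{-\pi}^{\pi}e^{-\alpha^2u^2/2+iu(z_1-\bar z_2)}\,du.\label{Kweak}
\end{align}
The following two theorems hold for both ensembles.

\begin{thrm}[Strong non-Hermiticity]\label{strong}
Fix $\tau\in(-1,1)$. There are $C,c_1,c_2>0$, determined by $\tau,\gamma,R$, for which the ellipse $E=\{x+iy:c_1x^2+c_2y^2\le1\}$ has the following properties.
\begin{enumerate}
\item $N^{-1}\rho_N^1(Z)$ tends to $C/\pi$ if $Z\in E^\circ$, and to $0$ if $Z\notin E$.
\item For every $k\ge1$,
\[
\frac1{(CN)^k}\rho_N^k\Big(Z+\frac{z_1}{\sqrt{CN}},\dots,Z+\frac{z_k}{\sqrt{CN}}\Big)=\det\big(K_\strong(z_j,z_l)\big)_{j,l\le k}+\O\Big(\frac1N\Big),
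\]
uniformly for $Z$ in compact subsets of $E^\circ$ and $z_1,\dots,z_k$ in compact subsets of $\C$.
\end{enumerate}
\end{thrm}

For $c>0$, let $\nu_c(X):=\frac1{2\pi}\sqrt{(4c-c^2X^2)_+}$ be the semicircle density on $[-2/\sqrt c,2/\sqrt c]$.

\begin{thrm}[Weak non-Hermiticity]\label{weak}
There is $C>0$, determined by $\gamma$ and $R$, such that the following holds with $\nu:=\nu_C$.
\begin{enumerate}
\item If $\tau=1-\kappa/N$ with $\kappa>0$ fixed, then for all $Z\in\C\setminus\R$ and all $X\in\R$
\[
\lim_{N\to\infty}\frac1N\rho_N^1(Z)=0,\qquad \lim_{N\to\infty}\frac1N\int_\R\rho_N^1(X+iY)\,dY=\nu(X).
\]
\item If $\tau=1-\alpha^2/(2N\nu(X)^2)$ with $\alpha>0$ fixed, then for every $k\ge1$
\[
\frac1{(N\nu(X))^{2k}}\rho_N^k\Big(X+\frac{z_1}{N\nu(X)},\dots,X+\frac{z_k}{N\nu(X)}\Big)=\det\big(K_\weak(z_j,z_l)\big)_{j,l\le k}+\O\Big(\frac1N\Big),
\]
uniformly for $X$ in compact subsets of $(-2/\sqrt C,2/\sqrt C)$ and $z_1,\dots,z_k$ in compact subsets of $\C$.
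\end{enumerate}
\end{thrm}

\begin{remark}
\begin{enumerate}
\item These are the two main theorems of the preprint \cite{ACV}, which states the errors as $\O(N^{-1/2})$ and $\O(N^{-1/2}\log N)$, respectively.
\item In Theorem \ref{strong}, $C=(p+q)/2$, $c_1=Cp/q$ and $c_2=Cq/p$, with $p,q$ from Lemma \ref{recenter}. In Theorem \ref{weak}, $C$ is the positive solution of
\begin{equation}\label{defC}
\frac1C-\frac{C-1}{4\gamma}=R\qquad(\text{and } C=1\text{ if }\gamma=0).
\end{equation}
\end{enumerate}
\end{remark}

Let us review the earlier work. The proof in \cite{ACV} writes the constrained ensembles as averages of Gaussian ensembles with a complex parameter. Their kernels are analyzed through a double integral and uniform asymptotics of the incomplete gamma function in the complex domain. For the fixed trace ensemble this is done in several ranges of the parameter. The Hermitian fixed trace ensemble had been treated by G\"otze and Gordin \cite{GG}, by Fourier inversion and complex Plancherel--Rotach asymptotics.

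For the unconstrained elliptic ensemble, other methods are available. Lee and Riser \cite{LR} obtained fine asymptotics for fixed $\tau$. Ameur and Byun \cite{AB} derived the weak limit from Ward's equation. Akemann, Duits and Molag \cite{ADM} obtained both limits, the weak one with error $\O(1/N)$, by steepest descent for a single contour integral. Weak non-Hermiticity has also been studied for Wigner-type matrices \cite{Osman} and for almost Hermitian Coulomb gases \cite{Ameur}. We know of no proof for the constrained ensembles other than that of \cite{ACV}.

We close this section with the method and the plan of the article. Section \ref{sec2} keeps the recentering and the Fourier representation of \cite{ACV,GG}, but needs no asymptotics at complex parameters. The parameter $s$ matters only at distance $\O(1/N)$ from the real axis, and a one-line Cauchy estimate bounds the kernel by $e^{\O(N)}$ for bounded $s$. By the classical two-constants theorem \cite{Ransford}, an error estimate for real $s$ therefore remains valid where it is needed. A qualitative passage from real to complex couplings, by Vitali's theorem, was used for repulsive particle systems in \cite{GV}.

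In Section \ref{sec3} we express the Gaussian kernel through the kernel of the Gaussian Unitary Ensemble (GUE). The identity behind this is a Bargmann-type transform of Hermite functions. Such transforms are known \cite{EM,AGHS,Chihara}, and phase-space methods were applied to finite Ginibre-type ensembles in \cite{AGR}. Here the identity replaces the saddle point analysis in both limits. Section \ref{sec4} combines the two steps.

We use without proof only the determinantal formula \eqref{det} for the Gaussian ensemble, textbook identities for Hermite functions, and Stirling's formula.

\section{Recentering and Reduction to Real Parameters}\label{sec2}

Write $J=A+iB$ with $A,B$ Hermitian, and put $S:=\Tr JJ^*=\Tr A^2+\Tr B^2$. For $p,q>0$, consider the Gaussian ensemble
\[
P_{p,q}(dJ)\propto\exp\big[-N(p\Tr A^2+q\Tr B^2)\big]dJ,
\]
with expectation $\E_{p,q}$. The choice $p=(1+\tau)^{-1}$, $q=(1-\tau)^{-1}$ gives $P_{N,\mathrm{ell}}$, and every $P_{p,q}$ is a dilation of an elliptic ensemble. Its eigenvalues have density proportional to $\prod_{j<l}|\zeta_j-\zeta_l|^2\prod_jW(\zeta_j)$, see \cite{FKS,KS}, where
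\[
W(x+iy):=\frac{N\sqrt p\sqrt q}\pi\,e^{-N(px^2+qy^2)}.
\]
Define monic polynomials $h_j$ by
\begin{equation}\label{gen}
\sum_{j\ge0}h_j(z)\frac{u^j}{j!}=e^{uz-v_-u^2/2},\qquad v_\pm:=\frac1{2Np}\pm\frac1{2Nq}.
\end{equation}
The Gaussian integral $\int_\C e^{uz+u'\bar z}W(z)\,dz=e^{v_-(u^2+u'^2)/2+v_+uu'}$ shows that they are orthogonal with respect to $W$, with squared norms $j!\,v_+^j$. Hence the correlation functions of $P_{p,q}$ are
\begin{equation}\label{det}
\det\big(K_{p,q}(z_j,z_l)\big)_{j,l\le k},\qquad K_{p,q}(z,w):=\sqrt{W(z)W(w)}\sum_{j=0}^{N-1}\frac{h_j(z)h_j(\bar w)}{j!\,v_+^j}.
\end{equation}
This kernel extends holomorphically to $\Re p,\Re q>0$.

From now on $N$ is large, and either $\tau$ is fixed (the strong regime), or $\tau=1-\kappa/N$ with $\kappa$ in a compact subset of $(0,\infty)$ (the weak regime). All estimates are uniform in $\kappa$. The letters $b$ and $M$ denote positive constants that may change from line to line.

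\begin{lemma}\label{recenter}
Let $\gamma\in(0,\infty]$. There is a unique $\theta$ such that $p:=(1+\tau)^{-1}+\theta$ and $q:=(1-\tau)^{-1}+\theta$ are positive and
\begin{equation}\label{mean}
\frac1{2p}+\frac1{2q}=R+\frac\theta{2\gamma}=:m.
\end{equation}
If $\gamma<\infty$, then $P_{N,\Tr^2}\propto e^{-\gamma(S-Nm)^2}P_{p,q}$. If $\gamma=\infty$, then $P_{N,\mathrm{FT}}$ is $P_{p,q}$ conditioned on $S=Nm$. In the weak regime, with $C$ from \eqref{defC},
\begin{equation}\label{pq}
p=C/2+\O(1/N),\qquad q=N/\kappa+\O(1).
\end{equation}
\end{lemma}

\begin{proof}
As $\theta$ runs through $(-(1+|\tau|)^{-1},\infty)$, the left side of \eqref{mean} decreases from $\infty$ to $0$. The right side is nondecreasing and eventually positive. This gives $\theta$. Since $P_{N,\mathrm{ell}}\propto e^{N\theta S}P_{p,q}$, the two descriptions follow by completing the square and by restricting to the sphere, respectively.

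In the weak regime, $q\ge N/\kappa-1$ and $\theta=p-\frac12+\O(1/N)$. So \eqref{mean} reads $\frac1{2p}-\frac{2p-1}{4\gamma}=R+\O(1/N)$. The left side is a smooth function of $p>0$ with negative derivative, and it equals $R$ at $p=C/2$. This gives \eqref{pq}.
\end{proof}

For $\gamma=0$ we take $\theta=0$. Then \eqref{pq} still holds, the ensemble is $P_{p,q}$ itself, and Proposition \ref{transfer} below is trivial. So let $\gamma>0$ for the rest of this section.

In both regimes, $p$ is bounded, $q=\O(N)$, and both are bounded away from $0$. Fix any $\eps>0$ with $2\eps\le\min(p,q)$ for all large $N$, and put
\[
\rho_{N,s}^k(z_1,\dots,z_k):=\det\big(K_{p+s,q+s}(z_j,z_l)\big)_{j,l\le k}.
\]
Our only estimate for non-real $s$ is the following crude one.

\begin{lemma}\label{crude}
For $\Re s\ge-\eps$ and all $z,w\in\C$, we have $|K_{p+s,q+s}(z,w)|\le(2+|s|)^{MN}e^{-|z|^2-|w|^2}$.
\end{lemma}

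\begin{proof}
The real parts of $p+s$ and $q+s$ are at least $\eps$. For these parameters, therefore, $|v_-|\le1/(N\eps)$ and $|Nv_+|\ge\Re(Nv_+)\ge\eps/(2|p+s|^2)$. Cauchy's estimate for \eqref{gen} on $|u|=N$ gives $|h_j(z)|\le j!\,N^{-j}e^{N|z|+N/(2\eps)}$. As $j!\le N^j$, the $j$-th summand in \eqref{det} is at most
\[
\big(2|p+s|^2/\eps\big)^j\,e^{N(|z|+|w|+1/\eps)}
\]
in modulus. The factor in front of the sum is at most $MN^2(1+|s|)e^{-N\eps(|z|^2+|w|^2)/2}$. It remains to use $|z|\le1/\eps+\eps|z|^2/4$.
\end{proof}

Under $P_{p,q}$, the variables $2Np\Tr A^2$ and $2Nq\Tr B^2$ are independent and $\chi^2$ distributed with $N^2$ degrees of freedom. Thus
\[
\chi(t):=\E_{p,q}\,e^{it(S-Nm)}=e^{-itNm}\Big(1-\frac{it}{Np}\Big)^{-N^2/2}\Big(1-\frac{it}{Nq}\Big)^{-N^2/2}.
\]
In particular $|\chi(t)|\le(1+t^2/(Np)^2)^{-N^2/4}$, so that
\begin{equation}\label{chi}
|\chi(t)|\le e^{-bt^2}\quad(|t|\le\eps N),\qquad |\chi(t)|\le(2+|t|/N)^{-bN^2}\quad(|t|>\eps N).
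\end{equation}
For fixed $t$, \eqref{mean} gives $\chi(t)=e^{-t^2(p^{-2}+q^{-2})/4}+\O(1/N)$. By \eqref{chi} and dominated convergence,
\begin{equation}\label{IN}
I_N:=\int_\R\chi(t)e^{-t^2/(4\gamma)}\,dt=\Big(\frac{4\pi}{p^{-2}+q^{-2}+\gamma^{-1}}\Big)^{1/2}+o(1)\ge b.
\end{equation}

\begin{lemma}\label{fourier}
For fixed $k$ and large $N$, we have pointwise on $\C^k$
\begin{equation}\label{rep}
\rho_N^k=\frac1{I_N}\int_\R\chi(t)\,\rho_{N,-it/N}^k\;e^{-t^2/(4\gamma)}\,dt,\qquad\text{and}\qquad\big|\chi(t)\rho_{N,-it/N}^k\big|\le\rho_{N,0}^k.
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in C_c(\C^k)$. The function $\Phi_f$ in \eqref{corr} is bounded and continuous. For real $s>-\min(p,q)$ we have $P_{p+s,q+s}\propto e^{-NsS}P_{p,q}$, so \eqref{det} gives
\[
\E_{p,q}\big[e^{-NsS}\Phi_f\big]=\E_{p,q}\big[e^{-NsS}\big]\int f\rho_{N,s}^k.
\]
Both sides are holomorphic for $\Re s>-\min(p,q)$. Taking $s=-it/N$ yields
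\begin{equation}\label{FT}
\E_{p,q}\big[e^{it(S-Nm)}\Phi_f\big]=\chi(t)\int f\rho_{N,-it/N}^k.
\end{equation}
For $f\ge0$, the left side is at most $\int f\rho_{N,0}^k$ in modulus. This proves the inequality.

By Lemma \ref{crude} and \eqref{chi}, the integral in \eqref{rep} converges absolutely and uniformly on $\C^k$, so it defines a continuous function. If $\gamma<\infty$, integrating \eqref{FT} against $e^{-t^2/(4\gamma)}$ gives a constant multiple of $\E_{p,q}[e^{-\gamma(S-Nm)^2}\Phi_f]$. If $\gamma=\infty$, let $G$ be the density of $S-Nm$. Then \eqref{FT} is the Fourier transform of the integrable function $\sigma\mapsto G(\sigma)\,\E_{p,q}[\Phi_f\mid S=Nm+\sigma]$, which is continuous, as one sees in polar coordinates. By Fourier inversion, the integral of \eqref{FT} over $t$ is $2\pi$ times the value of this function at $\sigma=0$. In both cases we divide by the same expression with $1$ in place of $\Phi_f$ and apply Lemma \ref{recenter}.
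\end{proof}

The quantities in Theorems \ref{strong} and \ref{weak} have one of the two forms
\[
F_N^*=\beta_N\,\rho_N^k(w_1,\dots,w_k)\qquad\text{or}\qquad F_N^*=\frac1N\int_\R\rho_N^1(X+iY)\,dY,
\]
where $0<\beta_N\le1$ and the points $w_j$ may depend on $N$. Let $F_N(s)$ be the same expression with $\rho_{N,s}^k$ in place of $\rho_N^k$.

\begin{prop}\label{transfer}
\begin{enumerate}
\item Suppose that $F_N(s)=F(s)+\O(1/N)$ uniformly for real $s\in[-\eps,\eps]$, where $F$ is holomorphic on the closed disc $|s|\le\eps$. Then $F_N^*=F(0)+\O(1/N)$. This is uniform in any further parameters, provided the hypothesis and the bound on $|F|$ in the disc are.
\item Suppose that $F_N(s)=\O(1)$ uniformly for real $s\in[-\eps,\eps]$, and that $F_N(0)\to0$. Then $F_N^*\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
We need the two-constants theorem in the following form. If $f$ is holomorphic on $|s|\le\eps$, with $|f|\le e^\Lambda$ there ($\Lambda\ge0$) and $|f|\le1$ on $[-\eps,\eps]$, then
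\begin{equation}\label{two}
|f(iy)|\le e^{2\Lambda|y|/\eps}\qquad(-\eps\le y\le\eps).
\end{equation}
Indeed, the harmonic function $u(s)=\Re(s^2)+2\eps\Im s$ is nonnegative on $[-\eps,\eps]$. On the upper half circle it equals $\eps^2+2\Im s\,(\eps-\Im s)\ge\eps^2$. By the maximum principle, $\log|f|\le\Lambda u/\eps^2$ in the upper half disc, and $u(iy)\le2\eps y$. The lower half disc is symmetric.

By Lemma \ref{crude}, $F_N$ is holomorphic on $\Re s\ge-\eps$ and $|F_N(s)|\le(2+|s|)^{MN}$ there. By Lemma \ref{fourier} and Fubini's theorem, for any constant $F_0$,
\[
F_N^*-F_0=\frac1{I_N}\int_\R\chi(t)\big(F_N(-it/N)-F_0\big)e^{-t^2/(4\gamma)}\,dt.
\]
If $F_0=\O(1)$, the range $|t|>\eps N$ contributes $\O(2^{-N})$, by \eqref{chi}. With \eqref{IN} we obtain
\begin{equation}\label{key}
|F_N^*-F_0|\le M\int_{|t|\le\eps N}|\chi(t)|\,\big|F_N(-it/N)-F_0\big|\,dt+\O(2^{-N}).
\end{equation}

(a) Apply \eqref{two} to a small constant multiple of $N(F_N-F)$, with $\Lambda=\O(N)$. Since also $F(-it/N)=F(0)+\O(|t|/N)$ by the Schwarz lemma, we get
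\[
|F_N(-it/N)-F(0)|\le\frac MN\,e^{M|t|}\qquad(|t|\le\eps N).
\]
Now use \eqref{key} with $F_0=F(0)$, together with $|\chi(t)|\le e^{-bt^2}$.

(b) Apply \eqref{two} to a small constant multiple of $F_N$. For $F_0=0$, the integrand in \eqref{key} is then at most $Me^{M|t|-bt^2}$. By the inequality in \eqref{rep}, it is also at most $F_N(0)$. Dominated convergence finishes the proof.
\end{proof}

\section{Asymptotics for the Gaussian Ensemble}\label{sec3}

In this section $p$ and $q$ are arbitrary positive numbers. We write $z=x+iy$, $w=\tilde x+i\tilde y$ and
\[
a:=N(p+q),\qquad\lambda:=ap/q.
\]
Let $\psi_j$ be the Hermite functions defined by
\begin{equation}\label{psi}
\sum_{j\ge0}\psi_j(r)\frac{u^j}{\sqrt{j!}}=\Big(\frac\lambda\pi\Big)^{1/4}e^{-\lambda r^2/2+\sqrt{2\lambda}\,ur-u^2/2}.
\end{equation}
They form an orthonormal basis of $L^2(\R)$, and $H\psi_j=\lambda(2j+1)\psi_j$ for $H:=-d^2/dr^2+\lambda^2r^2$. Let $\Pi$ be the orthogonal projection onto the span of $\psi_0,\dots,\psi_{N-1}$. Its integral kernel $\Pi(r,\tilde r)=\sum_{j<N}\psi_j(r)\psi_j(\tilde r)$ is the GUE kernel. To $z\in\C$ we attach the wave packet
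\[
g_z(r):=\Big(\frac a\pi\Big)^{1/4}e^{-a(r-z)^2/2-ay^2/2}=\Big(\frac a\pi\Big)^{1/4}e^{-a(r-x)^2/2+iay(r-x)}.
\]
Thus $|g_z|^2$ is the normal density with mean $x$ and variance $1/(2a)$.

We write $\langle f,g\rangle=\int f\bar g$, and $K\simeq L$ if $K(z,w)=e^{i(\vartheta(z)-\vartheta(w))}L(z,w)$ for some real function $\vartheta$. Such kernels have the same determinants \eqref{det}.

\begin{lemma}\label{packet}
We have
\[
K_{p,q}(z,w)\simeq\frac a{2\pi}\langle\Pi g_z,g_w\rangle,\qquad\int_\R K_{p,q}(X+iY,X+iY)\,dY=\int_\R\Pi(r,r)\,g_X(r)^2\,dr.
\]
\end{lemma}

\begin{proof}
Integrate \eqref{psi} against $\sqrt{a/(2\pi)}\,g_z$. Using $a+\lambda=a^2/(Nq)$ and $v_\pm=(q\pm p)/(2Npq)$, we obtain
\begin{align*}
&\frac{(a\lambda)^{1/4}}{\sqrt\pi}\sqrt{\frac a{a+\lambda}}\,\exp\Big[\frac{(\sqrt{2\lambda}\,u+az)^2}{2(a+\lambda)}-\frac a2(z^2+y^2)-\frac{u^2}2\Big]\\
&\qquad=e^{-iNpxy}\sqrt{W(z)}\,\exp\Big[\frac{uz}{\sqrt{v_+}}-\frac{v_-u^2}{2v_+}\Big].
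\end{align*}
Comparing coefficients with \eqref{gen} gives
\[
\sqrt{\frac a{2\pi}}\,\langle g_z,\psi_j\rangle=e^{-iNpxy}\sqrt{W(z)}\,\frac{h_j(z)}{(j!\,v_+^j)^{1/2}},
\]
and the first formula follows from \eqref{det}. For the second, note that $g_{X+iY}(r)=e^{iaY(r-X)}g_X(r)$. By Plancherel's theorem, $\frac a{2\pi}\int|\langle g_{X+iY},\psi_j\rangle|^2dY=\int\psi_j^2g_X^2$. Now sum over $j<N$.
\end{proof}

In the weak regime the packets have width of order $1/N$, and they see the sine kernel.

\begin{prop}\label{propweak}
Let $p=c/2+\O(1/N)$ and $q=N/\kappa+\O(1)$, with $c$ and $\kappa$ in compact subsets of $(0,\infty)$. Put
\[
\mu_N(X):=\frac1N\int_\R K_{p,q}(X+iY,X+iY)\,dY.
\]
\begin{enumerate}
\item Suppose that $\nu_c(X)$ is bounded away from $0$. Then $\mu_N(X)=\nu_c(X)+\O(1/N)$, and for $z,w=X+\O(1/N)$
\[
K_{p,q}(z,w)\simeq\sqrt{\frac a\pi}\,e^{-a(y^2+\tilde y^2)/2}\,\frac1{2\pi}\int_{-\pi N\nu_c(X)}^{\pi N\nu_c(X)}e^{-\xi^2/a+i\xi(z-\bar w)}\,d\xi+\O(N).
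\]
\item $\mu_N(X)=\O(1)$ on $\R$, and $\mu_N(X)\to0$ for fixed $c$ and $X$ with $|X|\ge2/\sqrt c$.
\end{enumerate}
The $\O$ terms are uniform in all parameters.
\end{prop}

In the strong regime it only matters whether the energy $\En(z):=\lambda^2x^2+a^2y^2$ of the packet lies below or above the cutoff $2\lambda N$ of $\Pi$.

\begin{prop}\label{propstrong}
Fix $\eta>0$. Let $a\ge1$ and $\lambda=\O(a)$, and let $z,w$ lie in a bounded set.
\begin{enumerate}
\item If $\En(z),\En(w)\le2\lambda N-\eta a^2$, then for any $Z\in\C$
\[
K_{p,q}(z,w)\simeq\frac a2\,K_\strong\Big(\sqrt{a/2}\,(z-Z),\sqrt{a/2}\,(w-Z)\Big)+\O(1).
\]
\item If $\En(z)\ge2\lambda N+\eta a^2$, then $K_{p,q}(z,z)=\O(1)$.
\end{enumerate}
The $\O$ terms are uniform in all parameters.
\end{prop}

Proposition \ref{propweak} rests on the classical bulk estimate for the GUE; see \cite{KSSV} for much more general results. To keep the article self-contained, we derive it from the differential equation, by the standard arguments of Sonin and Liouville--Green (cf.\ \cite{Szego}).

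\begin{lemma}\label{gue}
Let $\lambda=Nc/2+\O(1)$ with $c$ in a compact subset of $(0,\infty)$. Let $\nu_c(X)$ be bounded away from $0$, and put $\omega_0:=\pi N\nu_c(X)$. Then, uniformly,
\begin{align}
\Pi(r,r)&\le N\nu_c(X)+\O(1)&&(|r|\ge|X|),\label{upper}\\
\Pi(r,\tilde r)&=\frac{\sin\omega_0(r-\tilde r)}{\pi(r-\tilde r)}+\O\big(1+N|r-X|+N|\tilde r-X|\big)&&(r,\tilde r\in\R).\label{sine}
\end{align}
\end{lemma}

\begin{proof}
Put $\psi:=\psi_N$, so that $\psi''=-V\psi$ with $V(r):=\lambda(2N+1)-\lambda^2r^2$. Since $\psi'+\lambda r\psi=\sqrt{2\lambda N}\,\psi_{N-1}$, the Christoffel--Darboux formula takes the form
\begin{equation}\label{CD}
\Pi(r,\tilde r)=\frac{T(r)}{r-\tilde r}-\frac{\psi(r)\psi(\tilde r)}2,\qquad T(r):=\frac{\psi(r)\psi'(\tilde r)-\psi'(r)\psi(\tilde r)}{2\lambda}.
\end{equation}
Here $T(\tilde r)=0$ and $T'(\tilde r)=D(\tilde r)$, where $D:=(\psi'^2+V\psi^2)/(2\lambda)$. In particular $\Pi(r,r)\le D(r)$. The function $D$ is even and $D'=-\lambda r\psi^2$, so $D$ decreases in $|r|$. With $n:=\lfloor N/2\rfloor$, \eqref{psi} and Stirling's formula give
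\[
D(0)=(N+\O(1))\,\psi_{2n}(0)^2=(N+\O(1))\sqrt{\frac\lambda\pi}\binom{2n}n4^{-n}=\frac{\sqrt{V(0)}}\pi+\O(1).
\]
Hence $D\le MN$ on $\R$, and $\Pi(r,\tilde r)=\O(N)$ on $\R^2$ by the Cauchy--Schwarz inequality.

Let $I:=[-|X|-\delta,|X|+\delta]$, with $\delta>0$ so small that $\omega:=\sqrt V$ is of exact order $N$ on $I$. On $I$ we have $\omega',\omega''=\O(N)$, and $D\le MN$ implies $\psi=\O(1)$ and $\psi'=\O(N)$. Moreover,
\[
\Big(\frac D\omega\Big)'=-\frac{\omega'}{2\lambda\omega^2}\,(\psi\psi')'.
\]
The coefficient on the right and its derivative are $\O(N^{-2})$. One integration by parts, starting from $0$, therefore shows that $D/\omega=1/\pi+\O(1/N)$ on $I$. Since $\omega(X)=\omega_0+\O(1)$, the monotonicity of $D$ gives \eqref{upper}.

Put $L:=1+N|r-X|+N|\tilde r-X|$. If $r$ or $\tilde r$ lies outside $I$, then $L\ge\delta N$ and \eqref{sine} is trivial. Otherwise, between $\tilde r$ and $r$ we have $\omega=\omega_0+\O(L)$ and $T=\O(1)$, so that
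\[
T''+\omega_0^2T=(\omega_0^2-\omega^2)T=\O(NL).
\]
By variation of constants,
\[
T(r)=D(\tilde r)\,\frac{\sin\omega_0(r-\tilde r)}{\omega_0}+\O(L|r-\tilde r|).
\]
Inserting this and $D(\tilde r)=\omega_0/\pi+\O(L)$ into \eqref{CD} proves \eqref{sine}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propweak}]
We have $\lambda=Nc/2+\O(1)$ and $a=N^2/\kappa+\O(N)$.

(a) Insert \eqref{sine} into the two formulas of Lemma \ref{packet}. The claim on $\mu_N$ follows from $\int N|r-X|g_X^2\,dr=\O(1)$. For the kernel, we have $\int(1+N|r-X|)|g_z|\,dr=\O(a^{-1/4})$, and likewise for $g_w$. So the error term in \eqref{sine} contributes $\O(a\cdot a^{-1/2})=\O(N)$. The main term is $\frac1{2\pi}\int_{-\omega_0}^{\omega_0}e^{i\xi(r-\tilde r)}d\xi$, and its contribution is evaluated by
\[
\int_\R e^{i\xi r}g_z(r)\,dr=\Big(\frac{4\pi}a\Big)^{1/4}e^{-ay^2/2+i\xi z-\xi^2/(2a)}.
\]

(b) By \eqref{upper} at the point $0$, we have $\Pi(r,r)=\O(N)$, so $\mu_N=\O(1)$. If $0<X'<2/\sqrt c\le|X|$, the mass of $g_X^2$ on $[-X',X']$ tends to $0$. Then \eqref{upper} at the point $X'$ gives $\limsup\mu_N(X)\le\nu_c(X')$. Let $X'\uparrow2/\sqrt c$.
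\end{proof}

\begin{proof}[Proof of Proposition \ref{propstrong}]
Differentiating $g_z$ twice gives
\[
(H-\En(z))g_z=\big[2(\lambda^2x+ia^2y)(r-x)+(\lambda^2-a^2)(r-x)^2+a\big]g_z.
\]
Since $|g_z|^2$ is a normal density with mean $x$ and variance $1/(2a)$, it follows that
\[
\sum_{j\ge0}\big(\lambda(2j+1)-\En(z)\big)^2|\langle g_z,\psi_j\rangle|^2=\|(H-\En(z))g_z\|^2=\O(a^3).
\]
We now apply Chebyshev's inequality. In case (b), $|\lambda(2j+1)-\En(z)|\ge\eta a^2$ for all $j<N$. Hence $\|\Pi g_z\|^2=\O(1/a)$, and Lemma \ref{packet} gives the claim. In case (a), the same lower bound holds for all $j\ge N$. Hence $\|(1-\Pi)g_z\|^2=\O(1/a)$, and likewise for $g_w$. By the Cauchy--Schwarz inequality, $\langle\Pi g_z,g_w\rangle=\langle g_z,g_w\rangle+\O(1/a)$. Finally,
\[
\langle g_z,g_w\rangle=e^{-a|z-w|^2/4-ia(x-\tilde x)(y+\tilde y)/2}\simeq\pi K_\strong\Big(\sqrt{a/2}\,(z-Z),\sqrt{a/2}\,(w-Z)\Big).\qedhere
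\]
\end{proof}

\section{Proof of the main theorems}\label{sec4}

Let $p,q$ again be the parameters chosen in Section \ref{sec2}. In each part, $F_N^*$ denotes the quantity whose limit is sought. We compute $F_N(s)$ for real $s\in[-\eps,\eps]$ by applying Section \ref{sec3} to the parameters $p+s$ and $q+s$, and then use Proposition \ref{transfer}.

\begin{proof}[Proof of Theorem \ref{strong}]
Here $p$ and $q$ do not depend on $N$. Put $C:=(p+q)/2$, $c_1:=Cp/q$ and $c_2:=Cq/p$. We have $a=2N(C+s)$, $\lambda=\O(a)$ and
\begin{equation}\label{gap}
\frac{\En(z)-2\lambda N}{a^2}=\Big(\frac{p+s}{q+s}\Big)^2x^2+y^2-\frac{p+s}{(C+s)(q+s)}.
\end{equation}
This expression is independent of $N$ and continuous in $(z,s)$. At $s=0$ it equals $(c_1x^2+c_2y^2-1)/c_2$.

Let $Z$ range over a compact subset of $E^\circ$. If $\eps$ is small, \eqref{gap} is at most some $-\eta<0$ for $|s|\le\eps$ and $|z-Z|\le\eps$. By Proposition \ref{propstrong}(a), the quantity in part (b) satisfies
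\[
F_N(s)=\det\Big(\frac{1+s/C}\pi\exp\Big[\Big(1+\frac sC\Big)\Big(z_j\bar z_l-\frac{|z_j|^2+|z_l|^2}2\Big)\Big]\Big)_{j,l\le k}+\O\Big(\frac1N\Big).
\]
The determinant is entire in $s$ and uniformly bounded on $|s|\le\eps$. Proposition \ref{transfer}(a) now proves part (b). Taking $k=1$ and $z_1=0$ gives part (a) for $Z\in E^\circ$.

If $Z\notin E$ and $\eps$ is small, \eqref{gap} at $z=Z$ is at least some $\eta>0$ for $|s|\le\eps$. Then $N^{-1}\rho_{N,s}^1(Z)=\O(1/N)$ by Proposition \ref{propstrong}(b), and Proposition \ref{transfer}(a) applies with $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
By \eqref{pq}, Proposition \ref{propweak} applies with $c=C+2s$, and we have $a=N^2/\kappa+\O(N)$ and $\lambda=\O(N)$. Let $X$ range over a compact subset of $(-2/\sqrt C,2/\sqrt C)$. For small $\eps$, the function $s\mapsto\nu_{C+2s}(X)$ extends holomorphically to $|s|\le\eps$, and its modulus is uniformly bounded above and away from $0$.

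In part (b), $\kappa=\alpha^2/(2\nu(X)^2)$ stays in a compact subset of $(0,\infty)$, and
\[
a=2\alpha^{-2}(N\nu(X))^2\,(1+\O(1/N)).
\]
Substituting $\xi=N\nu(X)u$ in Proposition \ref{propweak}(a) gives
\[
F_N(s)=\det\big(K_\weak^{(s)}(z_j,z_l)\big)_{j,l\le k}+\O(1/N),
\]
where $K_\weak^{(s)}$ is the kernel \eqref{Kweak} with the limits of integration $\pm\pi$ replaced by $\pm\pi\nu_{C+2s}(X)/\nu(X)$. The integrand is entire in $u$, so this determinant is holomorphic and uniformly bounded on $|s|\le\eps$. Proposition \ref{transfer}(a) proves part (b).

We turn to the second limit in part (a). If $|X|<2/\sqrt C$, then $F_N(s)=\nu_{C+2s}(X)+\O(1/N)$ by Proposition \ref{propweak}(a), and Proposition \ref{transfer}(a) gives the limit $\nu(X)$. If $|X|\ge2/\sqrt C$, then $F_N(s)=\O(1)$ and $F_N(0)\to0$ by Proposition \ref{propweak}(b), and Proposition \ref{transfer}(b) gives the limit $0$.

Finally, let $Z\notin\R$. Then $\En(Z)\ge a^2(\Im Z)^2$, whereas $2\lambda N=\O(N^2)=o(a^2)$. So $N^{-1}\rho_{N,s}^1(Z)=\O(1/N)$ by Proposition \ref{propstrong}(b), and Proposition \ref{transfer}(a) with $F=0$ gives the first limit in part (a).
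\end{proof}

\end{document}
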